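\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\T}{\mathbf{T}}

\title{\textbf{A direct construction of insensitizing controls for the semi-linear heat equation under domain variations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lissy, Privat and Simpor\'e proved that a distributed control can make a local $L^2$ norm of the solution of a semi-linear heat equation almost insensitive to deformations of the domain, provided that the control and observation regions meet. We give a short proof under the same assumptions. We modify the state only in the intersection of the two regions, which leaves its normal derivative unchanged, and only during a set of times of small measure, which makes the nonlinearity negligible. What remains is a density property for a single linear heat equation. No fixed point, compactness or minimization argument is needed. In the linear case, exact insensitization for any finite-dimensional family of deformations follows by linear algebra. With Brouwer's theorem, we obtain it for the semi-linear equation as well.
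\end{abstract}

\noindent\textbf{Keywords}: insensitizing control, domain variations, semi-linear heat equation.

\noindent\textbf{MSC Classification}: 35K05, 35K58, 49Q10, 93B05.

\section{Introduction}

\subsection{State of the art}

An insensitizing control cancels the first-order effect of some uncertain datum on an observation of the state. The notion is due to J.-L.~Lions \cite{Lions}. For the semi-linear heat equation with uncertain initial or boundary data, approximate insensitizing controls were built by Bodart and Fabre \cite{BF}. Exact ones were obtained by de Teresa \cite{dT} for perturbations of the zero initial datum.

The case where the uncertain datum is the domain was introduced by Lissy, Privat and Simpor\'e \cite{LPS}. Their main theorem is the existence of approximate insensitizing controls for a globally Lipschitz nonlinearity. Its proof follows the scheme of \cite{BF,FPZ}. One establishes approximate controllability of two Neumann traces for a linear forward-backward system, selects a control by minimizing a dual functional, shows by compactness that this control is bounded uniformly in the potentials, and applies Schauder's theorem. For the linear equation, they also obtain exact insensitization for families of deformations of dimension one or two, by intersecting conics. Ervedoza, Lissy and Privat \cite{ELP} extended the linear theory to all finite dimensions, by solving a system of quadratic equations with Brouwer's theorem, and to some disjoint control and observation regions. To our knowledge, the proof in \cite{LPS} is the only one available in the semi-linear case, and exact insensitization for finite-dimensional families was not known in that case.

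Two difficulties are common to these problems. The shape derivative is the product of two Neumann traces, both depending on the control, and in the semi-linear case the potential of the adjoint equation depends on the control too. We remove the first by prescribing a compactly supported change of the state and reading off the control from the equation. We remove the second by concentrating this change on short time intervals.

Both devices have precedents. Using one component of a system as a control for another is the principle of the fictitious control method \cite{GP}, and it is used in \cite{ELP} for exact insensitization when the control region contains the boundary of the observation region. Replacing a control by a rapidly varying one with nearly the same primitive is the classical idea of relaxation \cite{Gam}. Agrachev and Sarychev \cite{AS} combined it with a degree argument to control finite-dimensional projections exactly. Acting on a short time interval in order to avoid a fixed point theorem appears, for instance, in \cite{LZEL}. Our contribution is the observation that the two devices together reduce the present problem to one linear scalar equation, through the identity \eqref{key} below.

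Section \ref{state} states the results, and Section \ref{CO} derives the formula for the shape derivative. The approximate result is proved in Section \ref{S1} and the exact one in Section \ref{S2}. Section \ref{CON} lists some remaining questions. No result of \cite{LPS} or \cite{ELP} is used.

\subsection{Statement of the problem and main results}\label{state}

Let $T>0$ and let $\Omega_0\subset\R^N$, $N\ge1$, be a bounded connected open set of class $C^2$, with outward unit normal $\n$. Let $\omega$ and $\Theta$ be nonempty open subsets of $\Omega_0$. Write $Q_0=(0,T)\times\Omega_0$ and $\Sigma_0=(0,T)\times\partial\Omega_0$. Throughout, we fix
\[
\xi\in L^2((0,T)\times\R^N),\qquad f\in C^1(\R)\ \text{ with }\ L:=\sup_\R|f'|<\infty .
\]
For $\V\in W^{3,\infty}(\R^N,\R^N)$ and $|\tau|$ small, $\T_\tau=\operatorname{Id}+\tau\V$ is a $C^2$ diffeomorphism of $\R^N$. We set $\Omega_\tau=\T_\tau(\Omega_0)$. Given a control $h\in L^2((0,T)\times\omega)$, let $y_\tau$ be the solution of
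\begin{equation}\label{nlh}
\left\{
\begin{array}{rcll}
\partial_t y_\tau-\Delta y_\tau+f(y_\tau)&=&\xi+h\chi_\omega&\text{in }(0,T)\times\Omega_\tau,\\
y_\tau&=&0&\text{on }(0,T)\times\partial\Omega_\tau,\\
y_\tau(0,\cdot)&=&0&\text{in }\Omega_\tau,
\end{array}\right.
\end{equation}
extended by zero outside $\Omega_\tau$. The observation and its shape derivative are
\[
\mathcal J_h(\Omega_\tau)=\frac12\int_0^T\!\!\int_\Theta y_\tau^2\,dx\,dt,
\qquad
\mathcal J_h'(\V)=\frac{d}{d\tau}\mathcal J_h(\Omega_\tau)\Big|_{\tau=0}.
\]

\begin{definition}
Let $\varepsilon>0$. The control $h$ \emph{$\varepsilon$-insensitizes} the observation if $|\mathcal J_h'(\V)|\le\varepsilon$ whenever $\|\V\|_{W^{3,\infty}}\le1$. It \emph{insensitizes the observation for a subspace} $\mathcal E$ of $W^{3,\infty}(\R^N,\R^N)$ if $\mathcal J_h'(\V)=0$ for every $\V\in\mathcal E$.
\end{definition}

\begin{theorem}\label{th1}
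Suppose that $\omega\cap\Theta\ne\emptyset$, and let $\varepsilon>0$. Then some $h\in L^2((0,T)\times\omega)$ $\varepsilon$-insensitizes the observation.
\end{theorem}

\begin{theorem}\label{th2}
Suppose that $\omega\cap\Theta\ne\emptyset$. Let $\varepsilon>0$ and let $\mathcal E$ be a finite-dimensional subspace of $W^{3,\infty}(\R^N,\R^N)$. Then some $h\in L^2((0,T)\times\omega)$ both insensitizes the observation for $\mathcal E$ and $\varepsilon$-insensitizes it.
\end{theorem}

Theorem \ref{th1} is \cite[Theorem 1.1]{LPS}, except that we do not need $\omega$ and $\Theta$ to be relatively compact in $\Omega_0$. Theorem \ref{th2} contains \cite[Theorem 1.2]{LPS}, which is proved there for $f=0$ and $\dim\mathcal E\le2$. For $f=0$ and any dimension it is due to \cite{ELP}. In both theorems our control is bounded and has compact support in $(0,T)\times(\omega\cap\Theta)$.

We rely on two classical facts about the heat equation. Set
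\[
\mathcal H=H^1(0,T;L^2(\Omega_0))\cap L^2(0,T;H^2(\Omega_0)\cap H^1_0(\Omega_0)),\qquad X=\{u\in\mathcal H:\ u(T)=0\},
\]
and write $P_a=-\partial_t-\Delta+a$ for $a\in L^\infty(Q_0)$. We abbreviate the norms of $L^2(Q_0)$ and $L^2(\Sigma_0)$ to $\|\cdot\|_Q$ and $\|\cdot\|_\Sigma$.

\paragraph{Well-posedness.} Problem \eqref{nlh} with $\tau=0$ has a unique solution in $\mathcal H$, and the same holds on each $\Omega_\tau$. If $|a|\le L$, then $P_a$ is a bijection from $X$ onto $L^2(Q_0)$, and
\begin{equation}\label{reg}
\sup_{0\le t\le T}\|u(t)\|_{L^2(\Omega_0)}+\|\partial_nu\|_\Sigma\le C_0\|P_au\|_Q\qquad(u\in X),
\end{equation}
where $C_0$ depends only on $\Omega_0$, $T$ and $L$. This follows from the energy estimate, $L^2$ regularity for $\partial_t-\Delta$ \cite[Section 7.1]{Evans}, and the trace theorem.

\paragraph{Unique continuation \cite[Theorem 1.1]{SS}.} Let $a\in L^\infty(Q_0)$ and let $\varphi\in L^2(Q_0)$ solve $\partial_t\varphi-\Delta\varphi+a\varphi=0$ in the sense of distributions. If $\varphi$ vanishes on $(0,T)\times\mathcal O$ for a nonempty open set $\mathcal O\subset\Omega_0$, then $\varphi=0$. (The reference assumes that $\varphi$ is $L^2$ in time with values in $H^2_{\rm loc}$. Since $a\varphi\in L^2$, this holds on compact subintervals of $(0,T)$ by interior regularity.) The proof in \cite{LPS} rests on the same theorem.

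\subsection{Reduction to a problem on a coupled system}\label{CO}

The following Hadamard formula is the starting point of \cite{LPS}. To be self-contained, we prove it by the usual transport method \cite[Chapter 5]{HP}.

\begin{proposition}\label{hadamard}
Let $h\in L^2((0,T)\times\omega)$, let $y=y_0$ be the corresponding state in $\Omega_0$, and let $q\in X$ solve $P_{f'(y)}q=\chi_\Theta y$. For every $\V\in W^{3,\infty}(\R^N,\R^N)$, the derivative $\mathcal J_h'(\V)$ exists and
\begin{equation}\label{had}
\mathcal J_h'(\V)=\int_{\Sigma_0}(\V\cdot\n)\,\partial_ny\,\partial_nq\,d\sigma\,dt .
\end{equation}
\end{proposition}

\begin{proof}
For $u\in H^1(\R^N)$ we have
\begin{equation}\label{transl}
\|u\circ\T_\tau^{-1}-u\|_{L^2}\le C|\tau|\,\|\nabla u\|_{L^2},\qquad
\frac{u\circ\T_\tau^{-1}-u}{\tau}\xrightarrow[\tau\to0]{}-\V\cdot\nabla u\ \text{ in }L^2(\R^N).
\end{equation}
For smooth compactly supported $u$, this follows by integrating $\partial_s(u\circ\T_s^{-1})$ from $0$ to $\tau$. The general case follows by density.

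Put $e_\tau=y_\tau\circ\T_\tau-y$, $j_\tau=\det D\T_\tau$ and $A_\tau=j_\tau(D\T_\tau)^{-1}(D\T_\tau)^{-\top}$. Given $v\in H^1_0(\Omega_0)$, test the equation of $y_\tau$ with $v\circ\T_\tau^{-1}$, change variables, and subtract the equation of $y$ tested with $v$. For almost every $t$,
\begin{multline*}
\int_{\Omega_0}j_\tau\big(\partial_te_\tau+f(y+e_\tau)-f(y)\big)v+A_\tau\nabla e_\tau\cdot\nabla v\\
=\int_{\Omega_0}(1-j_\tau)(\partial_ty+f(y))v+(I-A_\tau)\nabla y\cdot\nabla v+\int_{\R^N}(\xi+h\chi_\omega)(v\circ\T_\tau^{-1}-v).
\end{multline*}
Both $j_\tau-1$ and $A_\tau-I$ are uniformly $O(\tau)$. By \eqref{transl}, the right-hand side is therefore at most $|\tau|\,\mu(t)\|v\|_{H^1}$, with $\mu\in L^2(0,T)$ independent of $\tau$. Taking $v=e_\tau(t)$ and using Gronwall's lemma shows that $e_\tau/\tau$ is bounded in $L^2(0,T;H^1_0(\Omega_0))$.

Any sequence $\tau\to0$ thus has a subsequence along which $e_\tau/\tau$ has a weak limit $e$ in this space. By \eqref{transl},
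\[
d_\tau:=\frac{y_\tau-y}{\tau}=\frac{e_\tau}{\tau}\circ\T_\tau^{-1}+\frac{y\circ\T_\tau^{-1}-y}{\tau}\ \rightharpoonup\ d:=e-\V\cdot\nabla y\quad\text{in }L^2(Q_0).
\]
In particular $y_\tau\to y$ in $L^2(Q_0)$. The limit $d$ lies in $L^2(0,T;H^1(\Omega_0))$, and its trace on $\Sigma_0$ is $-(\V\cdot\n)\partial_ny$.

Let $\phi\in C_c^\infty([0,T)\times\Omega_0)$. For small $\tau$, it is a test function for the equations of both $y_\tau$ and $y$. Hence $\int_{Q_0}d_\tau P_{a_\tau}\phi=0$, where $a_\tau=\int_0^1f'(y+s(y_\tau-y))\,ds$. Since $|a_\tau|\le L$ and $a_\tau\to f'(y)$ in measure, we obtain
\[
\int_{Q_0}-d\,\partial_t\phi+\nabla d\cdot\nabla\phi+f'(y)\,d\,\phi=0 .
\]
By density in $H^1(Q_0)$, this also holds for $\phi=q$. Green's formula then gives $\int_{Q_0}\chi_\Theta y\,d=-\int_{\Sigma_0}d\,\partial_nq$. Consequently
\[
\frac{\mathcal J_h(\Omega_\tau)-\mathcal J_h(\Omega_0)}{\tau}=\int_{Q_0}\chi_\Theta\frac{y_\tau+y}{2}\,d_\tau\longrightarrow\int_{\Sigma_0}(\V\cdot\n)\,\partial_ny\,\partial_nq .
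\]
The limit does not depend on the subsequence, which proves \eqref{had}.
\end{proof}

\begin{remark}
As in \cite{LPS}, the zero initial datum may be replaced by any compactly supported $y^0\in H^1_0(\Omega_0)$. The only change is that $e_\tau(0)=y^0\circ\T_\tau-y^0$, which is $O(\tau)$ in $L^2$.
\end{remark}

\section{Approximate insensitization}\label{S1}

From now on, $\bar y$ is the state in $\Omega_0$ for the control $h=0$, and
\[
a=f'(\bar y),\qquad D=(0,T)\times(\omega\cap\Theta)\neq\emptyset .
\]
The potential $a$ is fixed once and for all.

\subsection{An auxiliary linear problem}

By \eqref{reg}, the formula $RF=\partial_n(P_a^{-1}F)$ defines a bounded operator $R:L^2(Q_0)\to L^2(\Sigma_0)$.

\begin{lemma}\label{dense}
The space $R(C_c^\infty(D))$ is dense in $L^2(\Sigma_0)$.
\end{lemma}

\begin{proof}
Let $\beta$ be orthogonal to this space. Then $\varphi=R^*\beta\in L^2(Q_0)$ vanishes on $D$, and
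\[
\int_{Q_0}\varphi\,P_au=\int_{\Sigma_0}\beta\,\partial_nu\qquad\text{for all }u\in X.
\]
Taking $u\in C_c^\infty(Q_0)$ gives $\partial_t\varphi-\Delta\varphi+a\varphi=0$, so $\varphi=0$ by unique continuation. Now take $u=\zeta\,\nu$, where $\zeta\in C_c^\infty((0,T)\times\R^N)$ is arbitrary and $\nu\in C^2(\overline{\Omega_0})$ equals $-\operatorname{dist}(\cdot,\partial\Omega_0)$ near the boundary. Then $\partial_nu=\zeta$ and $\int_{\Sigma_0}\beta\zeta=0$. Hence $\beta=0$.
\end{proof}

\subsection{The semi-linear case (Proof of Theorem \ref{th1})}

\paragraph{Step 1. Prescribing the state.}
For $w\in C_c^\infty(D)$, define
\begin{equation}\label{control}
h_w=\partial_tw-\Delta w+f(\bar y+w)-f(\bar y).
\end{equation}
This function is bounded and vanishes outside the support of $w$, so it is an admissible control. Its state is $y=\bar y+w$. Thus $\partial_ny=\partial_n\bar y$ and $\chi_\Theta y=\chi_\Theta\bar y+w$, and \eqref{had} becomes
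\begin{equation}\label{frozen}
\mathcal J_{h_w}'(\V)=\int_{\Sigma_0}(\V\cdot\n)\,\partial_n\bar y\,\partial_nq_w,
\qquad\text{where } q_w\in X,\quad P_{f'(\bar y+w)}\,q_w=\chi_\Theta\bar y+w .
\end{equation}
In particular,
\begin{equation}\label{CS}
|\mathcal J_{h_w}'(\V)|\le\|\partial_n\bar y\|_\Sigma\,\|\partial_nq_w\|_\Sigma\qquad\text{if }\|\V\|_{W^{3,\infty}}\le1 .
\end{equation}
It is therefore enough to make $\partial_nq_w$ small. We compare $q_w$ with the solution of the same problem for the fixed potential $a$: for $g\in C_c^\infty(D)$, define
\[
p_g\in X,\qquad P_a\,p_g=\chi_\Theta\bar y+g .
\]

\paragraph{Step 2. Concentrating in time.}
Divide $[0,T]$ into $k$ equal intervals. Inside each of them, choose a smooth nonnegative bump of integral $T/k$ supported in an interval of length $T/k^2$. Let $\rho_k$ be the sum of these bumps, and let $\theta_k(t)=\int_0^t(1-\rho_k)$. Since $\theta_k$ vanishes at the division points,
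\begin{equation}\label{bumps}
|\theta_k|\le T/k,\qquad|\operatorname{supp}\rho_k|\le T/k .
\end{equation}

\begin{lemma}\label{conc}
There is $C=C(\Omega_0,T,L)$ such that, for all $g\in C_c^\infty(D)$ and $k\ge1$,
\[
\|\partial_nq_{\rho_kg}-\partial_np_g\|_\Sigma\le\frac{C}{\sqrt k}\big(\|\bar y\|_Q+\|g\|_Q+\|\partial_tg+\Delta g\|_Q\big).
\]
\end{lemma}

\begin{proof}
Let $w=\rho_kg$ and $b=f'(\bar y+w)$. We have
\[
P_bq_w=\chi_\Theta\bar y+w,\qquad
P_bp_g=\chi_\Theta\bar y+g+(b-a)p_g,\qquad
P_b(\theta_kg)=w-g+\theta_kP_bg .
\]
Subtracting the last two equalities from the first gives
\begin{equation}\label{key}
P_b\,(q_w-p_g-\theta_kg)=(a-b)\,p_g-\theta_kP_bg .
\end{equation}
Now $|a-b|\le2L$, and $a=b$ at all times outside $\operatorname{supp}\rho_k$. By \eqref{bumps} and \eqref{reg},
\begin{align*}
\|(a-b)p_g\|_Q&\le2L\sqrt{T/k}\,\sup_t\|p_g(t)\|_{L^2(\Omega_0)}\le2LC_0\sqrt{T/k}\,\big(\|\bar y\|_Q+\|g\|_Q\big),\\
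\|\theta_kP_bg\|_Q&\le(T/k)\big(\|\partial_tg+\Delta g\|_Q+L\|g\|_Q\big).
\end{align*}
Since $\theta_kg$ has compact support in $Q_0$, it belongs to $X$ and its normal derivative is zero. As $|b|\le L$, applying \eqref{reg} to \eqref{key} proves the lemma.
\end{proof}

\paragraph{Step 3. Choice of the control.}
Let $\delta>0$ satisfy $2\delta\|\partial_n\bar y\|_\Sigma\le\varepsilon$. Since $\partial_np_g=R(\chi_\Theta\bar y)+Rg$, Lemma \ref{dense} gives $g\in C_c^\infty(D)$ with $\|\partial_np_g\|_\Sigma\le\delta$. By Lemma \ref{conc}, the function $w=\rho_kg$ satisfies $\|\partial_nq_w\|_\Sigma\le2\delta$ for large $k$. By \eqref{CS}, the control $h_w$ $\varepsilon$-insensitizes the observation. Theorem \ref{th1} is proved.\qed

\section{Exact insensitization for finite-dimensional families of deformations}\label{S2}

\subsection{Setting and comments}

Let $\Pi$ be the orthogonal projection of $L^2(\Sigma_0)$ onto the finite-dimensional space
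\[
Z=\{(\V\cdot\n)\,\partial_n\bar y:\ \V\in\mathcal E\}.
\]
By \eqref{frozen}, the control $h_w$ insensitizes the observation for $\mathcal E$ if and only if
\begin{equation}\label{proj}
\Pi\,\partial_nq_w=0 .
\end{equation}

\paragraph{The linear case.} If $f=0$, then $q_w=p_w$. The set $\{\Pi\,\partial_nq_w:\ w\in C_c^\infty(D)\}$ is then an affine subspace of $Z$, and it is dense by Lemma \ref{dense}. Since $\dim Z<\infty$, it equals $Z$, so \eqref{proj} has a solution. This already proves the exact result of \cite{LPS}, for every finite dimension.

\paragraph{Rigid motions.} One may take for $\mathcal E$ the fields $x\mapsto Ax+c$, with $A$ skew-symmetric and $c\in\R^N$, multiplied by a fixed cutoff equal to $1$ near $\overline{\Omega_0}$. Theorem \ref{th2} then gives a single control insensitizing the semi-linear problem to all translations and rotations of $\Omega_0$.

\subsection{Proof of Theorem \ref{th2}}

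If $Z=\{0\}$, then \eqref{proj} always holds and the control of Section \ref{S1} works. Otherwise, let $(\gamma_1,\dots,\gamma_m)$ be an orthonormal basis of $Z$. Choose $\delta>0$ with $4\delta\|\partial_n\bar y\|_\Sigma\le\varepsilon$, and let $B=\{z\in Z:\|z\|_\Sigma\le2\delta\}$. Lemma \ref{dense} gives $g_0,\dots,g_m\in C_c^\infty(D)$ such that
\[
\|\partial_np_{g_0}\|_\Sigma\le\frac\delta2,\qquad\|Rg_i-\gamma_i\|_\Sigma\le\frac1{4m}\quad(1\le i\le m).
\]
For $z=\sum z_i\gamma_i\in B$, put $g(z)=g_0+\sum z_ig_i$. Since $|z_i|\le2\delta$, we have $\|\partial_np_{g(z)}-z\|_\Sigma\le\delta$. The bound of Lemma \ref{conc} is uniform in $z\in B$. We may therefore fix $k$ such that $w(z)=\rho_kg(z)$ satisfies
\begin{equation}\label{near}
\|\partial_nq_{w(z)}-z\|_\Sigma\le2\delta\qquad\text{for all }z\in B .
\end{equation}

The map $z\mapsto\partial_nq_{w(z)}$ is continuous. Indeed, with $b(z)=f'(\bar y+w(z))$,
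\[
P_{b(z')}\big(q_{w(z')}-q_{w(z)}\big)=w(z')-w(z)+\big(b(z)-b(z')\big)q_{w(z)} .
\]
As $z'\to z$, the right-hand side tends to $0$ in $L^2(Q_0)$ by dominated convergence, and \eqref{reg} applies.

By \eqref{near}, the continuous map $z\mapsto\Pi(z-\partial_nq_{w(z)})=z-\Pi\,\partial_nq_{w(z)}$ sends $B$ into $B$. Brouwer's theorem provides a fixed point $z$, and $w=w(z)$ then solves \eqref{proj}. Moreover, \eqref{near} gives $\|\partial_nq_w\|_\Sigma\le4\delta$. By \eqref{CS}, $h_w$ also $\varepsilon$-insensitizes the observation.\qed

\section{Conclusion}\label{CON}

When $\omega$ meets $\Theta$, approximate and finite-dimensional exact insensitization both follow from the controllability of one Neumann trace for one linear equation. The method leaves the following questions open.

\begin{itemize}
\item \textbf{Cost of the control.} Formula \eqref{control} involves $\rho_k'$, so our controls can be large. The duality approach of \cite{LPS} yields controls of minimal norm for the linearized problems. We obtain no such information.
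\item \textbf{Disjoint regions.} Step 1 requires $\omega\cap\Theta\ne\emptyset$. We do not know whether the linear results of \cite{ELP} for disjoint regions hold for the semi-linear equation.
\item \textbf{All deformations at once.} For $f=0$, exact insensitization for every $\V$ is possible in some geometries and impossible in others \cite{ELP}. Our argument does not address it, since it relies on $\dim Z<\infty$.
\end{itemize}

\begin{thebibliography}{99}\footnotesize

\bibitem{AS} A.~A. Agrachev and A.~V. Sarychev, Navier--Stokes equations: controllability by means of low modes forcing, \emph{J. Math. Fluid Mech.} 7 (2005), 108--152.

\bibitem{BF} O. Bodart and C. Fabre, Controls insensitizing the norm of the solution of a semilinear heat equation, \emph{J. Math. Anal. Appl.} 195 (1995), 658--683.

\bibitem{ELP} S. Ervedoza, P. Lissy and Y. Privat, Desensitizing control for the heat equation with respect to domain variations, \emph{J. \'Ec. polytech. Math.} 9 (2022), 1397--1429; arXiv:2012.14327.

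\bibitem{Evans} L.~C. Evans, \emph{Partial Differential Equations}, 2nd ed., American Mathematical Society, 2010.

\bibitem{FPZ} C. Fabre, J.-P. Puel and E. Zuazua, Approximate controllability of the semilinear heat equation, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 125 (1995), 31--61.

\bibitem{Gam} R.~V. Gamkrelidze, \emph{Principles of Optimal Control Theory}, Plenum Press, 1978.

\bibitem{GP} M. Gonz\'alez-Burgos and R. P\'erez-Garc\'ia, Controllability results for some nonlinear coupled parabolic systems by one control force, \emph{Asymptot. Anal.} 46 (2006), 123--162.

\bibitem{HP} A. Henrot and M. Pierre, \emph{Variation et optimisation de formes}, Springer, 2005.

\bibitem{LZEL} H. Leiva, W. Zouhair, M.~N. Entekhabi and E. Lucena Delgado, Approximate controllability of semi-linear heat equation with non-instantaneous impulses, memory and delay, arXiv:2008.02094.

\bibitem{Lions} J.-L. Lions, \emph{Sentinelles pour les syst\`emes distribu\'es \`a donn\'ees incompl\`etes}, Masson, 1992.

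\bibitem{LPS} P. Lissy, Y. Privat and Y. Simpor\'e, Insensitizing control for linear and semi-linear heat equations with partially unknown domain, \emph{ESAIM Control Optim. Calc. Var.} 25 (2019), Art. 50; arXiv:2211.03440.

\bibitem{SS} J.-C. Saut and B. Scheurer, Unique continuation for some evolution equations, \emph{J. Differential Equations} 66 (1987), 118--139.

\bibitem{dT} L. de Teresa, Insensitizing controls for a semilinear heat equation, \emph{Comm. Partial Differential Equations} 25 (2000), 39--72.

\end{thebibliography}
\end{document}
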